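\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{re}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{pr}[defi]{Proposition}
\numberwithin{equation}{section}

\title[An exact Whitney theorem]{An exact Whitney theorem for complex polynomial mappings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=(f,g):\C^2\to\C^2$ be a polynomial mapping with $\deg f=d_1\ge\deg g=d_2$, and put $N=d_1d_2$, $D=d_1+d_2-2$. Farnik, Jelonek and Ruas counted the cusps and nodes of $F$ when all coefficients are general. We count them when the leading forms are arbitrary coprime forms and only the lower terms are general. We also determine exactly which stable mappings attain the general numbers $\cc$ of cusps and $\nn$ of nodes, by three explicit conditions on the two highest homogeneous parts of $F$.

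For all mappings attaining these numbers we find the homotopy type of the complement of the discriminant. If $d_2\ge2$ and $d_1\ge3$, it is the wedge of an explicit $2$-complex depending only on $N$ with
$$\nn+(D-1)^2-\lfloor N/2\rfloor$$
two-dimensional spheres. The remaining bidegrees are settled as well.
\end{abstract}

\maketitle

\section{Introduction}

\noindent By a theorem of Whitney \cite{wh}, folds and cusps are the only singular points of a generic mapping between planes. Gaffney and Mond \cite{gm} counted the cusps and nodes that appear when a finitely determined holomorphic germ is perturbed. The global count is due to Farnik, Jelonek and Ruas \cite{fjr}. Let $d_1\ge d_2\ge 1$ and
$$N=d_1d_2\ge3,\qquad D=d_1+d_2-2,\qquad d=\gcd(d_1,d_2).$$
They proved that a general polynomial mapping of bidegree $(d_1,d_2)$ is stable and has $\cc$ cusps and $\nn$ nodes, where
$$\cc=N-1+D(D-2),\qquad 2(\cc+\nn)=(N-2)D^2-(d-1)D.$$
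They also showed that $\cc$ bounds the number of cusps of any mapping, counted with indices.

Later Farnik and Jelonek \cite{fj} proved that all mappings with $\cc$ cusps and $\nn$ nodes are topologically equivalent. They found some necessary conditions at infinity for these numbers to be attained, including coprimality of the leading forms. Counts in dimensions three and four, under restrictions on the degrees, are given in \cite{fjr3,gpr}. General polynomials with prescribed Newton polytopes are studied in \cite{er,evy}.

Here we weaken the hypothesis of the theorem of \cite{fjr} and strengthen its conclusion. In Section \ref{secC} we find all cases of equality in the bound for cusps (Theorem \ref{thC}). In Section \ref{secD} we take \emph{any} coprime leading forms and general lower terms. We show that the numbers $c(F)$ of cusps and $n(F)$ of nodes satisfy
$$c(F)=\cc-\sum_P(m_P-1),$$
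$$2\big(c(F)+n(F)\big)=(N-2)D^2-\sum_P m_P(k_P+\varepsilon_P-2)$$
(Theorem \ref{thLead}). The sums run over the zeros of the Jacobian of the leading forms, and the integers $m_P,k_P,\varepsilon_P$ are read off from these forms. The formulas of \cite{fjr} are the case $m_P=\varepsilon_P=1$, $k_P=d$. We then give explicit necessary and sufficient conditions for a stable mapping to have $\cc$ cusps and $\nn$ nodes (Theorem \ref{thU}).

In Sections \ref{secF} and \ref{secM} we determine, for every such mapping and in every bidegree, the homotopy type of the complement of the discriminant $\Delta(F)$ (Theorem \ref{thH}). For $d_2\ge2$, $d_1\ge3$ we obtain
$$\C^2\setminus\Delta(F)\ \simeq\ \widetilde K_N\vee\bigvee_{\nn+(D-1)^2-\lfloor N/2\rfloor}S^2,$$
where $\widetilde K_N$ is an explicit presentation complex of Moishezon's quotient $\widetilde B_N$ of the braid group $B_N$.

The groups $B_N$ and $\widetilde B_N$ are known from branch curves of generic projections, of surfaces in $\PP^3$ by Moishezon \cite{mo1} and of other complete intersections by Robb \cite{ro}. The curve $\Delta(F)$ is in special position at infinity, and we compute its group directly. To pass from the group to the homotopy type we use cancellation of modules, as Dyer \cite{dy} did for abstract complexes. This is possible because the number $\nn$ is large.

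Two questions are not settled here. We give no formula when the leading forms have a common factor, and we find the homotopy type only when the numbers $\cc$ and $\nn$ are attained.

\section{Stable polynomial mappings}

Let $\Omega$ be the space of mappings $F=(f,g)$ with $\deg f\le d_1$, $\deg g\le d_2$. The coordinates are $x,y$ in the source and $u,v$ in the target. Let $f_i$ and $g_i$ be the homogeneous parts of degrees $d_1-i$ and $d_2-i$. Put $F_0=(f_0,g_0)$, and let $J=J(F)$ and $J_0=J(F_0)$ be the Jacobians. We write
$$C(F)=\{J=0\},\qquad \Delta(F)=F(C(F)),\qquad M(F)=\C^2\setminus\Delta(F).$$
``General'' means lying in a suitable Zariski open dense set.

\begin{defi}
A \emph{fold} and a \emph{cusp} are germs equivalent to $(x,y^2)$ and $(x,y^3+xy)$. A \emph{node} is a pair of folds in one fibre whose critical curves have transversal images. The mapping $F$ is \emph{stable} if the critical points in each critical fibre form one fold, one cusp or one node.
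\end{defi}

Let $\Omega^*\subset\Omega$ be the set where $F_0^{-1}(0)=\{0\}$. Its members form a finite flat family of mappings of degree $N$. Hence
$$R_F(w)=\prod_{F(a)=w}J(a),$$
taken with multiplicities, is a regular function on $\Omega^*\times\C^2$. Its zero set for fixed $F$ is $\Delta(F)$. Put $\tau\cdot(u,v)=(\tau^{d_1}u,\tau^{d_2}v)$ and
$$F^\tau(a)=(f^\tau,g^\tau)(a)=\tau\cdot F(a/\tau)=\sum_i\tau^i(f_i,g_i)(a).$$
Then
\begin{equation}\label{scale}
R_{F^\tau}(\tau\cdot w)=\tau^{ND}R_F(w).
\end{equation}
So for the weights $d_1,d_2$ the polynomial $R_F$ has degree $ND$ and top part $R_{F_0}\neq0$.

\begin{re}\label{red}
Over a general point of a component of $\Delta(F)$, each germ of $F$ is equivalent to some $(x,y^e)$. The order of $R_F$ along the component is the sum of the numbers $e-1$. In particular $R_F$ is reduced if $F$ is stable.
\end{re}

\begin{pr}\label{stable}
For every $F\in\Omega$ and a general linear mapping $L$, the mapping $F+L$ is stable. A general mapping with prescribed coprime leading forms is stable.
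\end{pr}

\begin{proof}
By Mather's theorem (\cite{ma}, see also \cite{ao}), a general linear mapping $\C^k\to\C^2$ restricts to a stable mapping on a given smooth algebraic surface in $\C^k$. Applied to the graph of $F$, this gives the first claim. Stability is a constructible condition, so the second claim follows if $d_2\ge2$.

If $d_2=1$, we may take $g=x$ and $f$ monic of degree $N$ in $y$. Stability means that $(x,u)\mapsto f(x,\cdot)-u$ is transversal to the stratification of monic polynomials by multiplicities of roots. By Sard's theorem this holds after adding to $f$ a general polynomial in $y$ of degree less than $N$.
\end{proof}

\section{Cusps}\label{secC}

For $a\in\C^2$ let $\mu_a$ be the colength at $a$ of the ideal of $2\times2$ minors of the matrix with columns $\nabla f,\nabla g,\nabla J$. This is the index used in \cite{gm,fjr}. It equals $0$ at regular points and folds, and $1$ at cusps. Consider the condition
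\begin{itemize}
\item[(A)] $f_0,g_0$ have no common zero in $\PP^1$, and $J_0$ has exactly $D$ distinct zeros in $\PP^1$.
\end{itemize}

\begin{theo}\label{thC}
For every $F\in\Omega$ the sum of the finite indices $\mu_a$ is at most $\cc$. Equality holds if and only if $F$ satisfies {\rm(A)}.
\end{theo}

\begin{proof}
Let $\mathcal M$ be the space of $2\times3$ matrices whose columns consist of ternary forms of degrees $d_1-1$, $d_2-1$, $D-1$. Let $I\subset\mathcal M\times\PP^2$ be the locus where the rank is at most one. It is a bundle over $\PP^2$ whose fibre is the product of a generic determinantal variety and an affine space. So $I$ is irreducible and Cohen--Macaulay, and $\dim I=\dim\mathcal M$. By the Porteous formula, $I\to\mathcal M$ has degree
$$(d_1-1)(d_2-1)+D(D-1)=\cc>0.$$

The finite part of the Stein factorization assigns a positive local degree to each connected component of a fibre, and these degrees add up to $\cc$. At an isolated point the local degree is the length of the fibre, since $I$ is Cohen--Macaulay. Apply this to the homogenization of $(\nabla f,\nabla g,\nabla J)$. Every curve meets the line at infinity. So we get the inequality, with equality if and only if $(\nabla f_0,\nabla g_0,\nabla J_0)$ has rank two at every $P\in\PP^1$.

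The rank is two if $J_0(P)\ne0$. If $J_0(P)=0$, then by Euler's formula the combination of the rows with coefficients $x,y$ is $(d_1f_0,d_2g_0,0)$ at $P$. So the rank is two exactly when $F_0(P)\ne0$ and $\nabla J_0(P)\ne0$. This is (A).
\end{proof}

\section{The discriminant}\label{secD}

In this section, up to Theorem \ref{thLead}, we assume $F\in\Omega^*$.

\begin{defi}
Let $P\in\PP^1$ be a zero of $J_0$ and let $p\ne0$ be a point of the line $P$. Let $m_P=m_p$ be the multiplicity of this zero. Put $k_P=\sum_q m_q$, where $q$ runs over the critical points of $F_0$ with $F_0(q)=F_0(p)$. Put
$$\varepsilon_P=\begin{cases}\gcd(d_1-1,d_2)&\text{if }f_0(P)=0,\\ \gcd(d_1,d_2-1)&\text{if }g_0(P)=0,\\ 1&\text{otherwise.}\end{cases}$$
\end{defi}

We describe $F$ near the point $P$ at infinity. Assume $g_0(P)\ne0$. Otherwise we interchange $f$ and $g$, since the order of the degrees plays no role here. In either case the component called $f$ has degree at least two: if $g_0(P)=0$, Euler's formula shows that $P$ is a multiple zero of $g_0$.

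Choose $p$ with $g_0(p)=1$, and let $F_0(q)=F_0(p)$. Near $q$ and for small $\tau$, the curve $g^\tau=1$ is transversal to the lines through the origin. So it has a parametrization $\xi_q(z,\tau)$, where $z$ is a coordinate on $\PP^1$ centred at $[q]$. Put $\varphi_q=f^\tau\circ\xi_q$. Then $J(F^\tau)\circ\xi_q$ is a unit times $\partial_z\varphi_q$.

The mapping $(z,\tau)\mapsto(\xi_p(z,\tau):\tau)$ is a chart of $\PP^2$ at $P$. In this chart
$$F=(\tau^{-d_1}\varphi_p,\ \tau^{-d_2}),\qquad \overline{C(F)}=\{\partial_z\varphi_p=0\}.$$
For a critical point $q$ write
$$\varphi_q=f_0(p)+(a_qz^{m_q+1}+\dots)+\tau(\alpha_q+\beta_qz+\dots)+\tau^2(\gamma_q+\dots)+\dots,$$
where $a_q\ne0$. Since $\xi_q(z,\tau)=(1-\tau g_1/d_2+\dots)\,\xi_q(z,0)$, we have
\begin{equation}\label{first}
\partial_\tau\varphi_q(z,0)=\frac{H(\xi_q(z,0))}{d_2},\qquad H:=d_2g_0f_1-d_1f_0g_1.
\end{equation}
If $\zeta\in\C^*$ and $F_0(\zeta p)=F_0(p)$, the definition of $F^\tau$ gives
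\begin{equation}\label{sym}
\varphi_{\zeta p}(z,\tau)=\zeta^{d_1}\varphi_p(z,\tau/\zeta).
\end{equation}

The function $\varphi_q(\cdot,\tau)$ has $m_q$ critical points near $z=0$. Its values there are Puiseux series $\eta_{q,1}(\tau),\dots,\eta_{q,m_q}(\tau)$. If $\overline{C(F)}$ is smooth at $P$, put
$$\kappa_P=m_P\sum_{(q,j)\ne(p,1)}\ord_\tau(\eta_{p,1}-\eta_{q,j}).$$

\begin{lem}\label{count}
Let $F\in\Omega^*$ be stable, with $\overline{C(F)}$ smooth. Then
$$c(F)=\cc-\sum_P(m_P-1),$$
$$2\big(c(F)+n(F)\big)=(N-2)D^2-\sum_P(\kappa_P-m_P+1).$$
\end{lem}

\begin{proof}
Let $r$ be the number of zeros $P$. We have $\sum m_P=D$ and $\chi(C(F))=-D(D-3)-r$. Counting the points in the fibres of $F$ gives $1=N-\chi(C(F))-c(F)$. This is the first formula.

The curve $C(F)$ is the normalization of $\Delta(F)$. Pull back to it the form
$$\omega=dv/\partial_uR_F=-du/\partial_vR_F.$$
The result has a double pole at each cusp and a simple pole at both points of each node. It has no other zeros or poles on $C(F)$.

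Near $(\eta,\tau)=(f_0(p),0)$ we have
$$R_{F^\tau}(\eta,1)=\text{unit}\cdot\prod_{q,j}\big(\eta-\eta_{q,j}(\tau)\big).$$
Indeed, up to a unit, the contribution of $q$ to either side is the local resultant of $\varphi_q-\eta$ and $\partial_z\varphi_q$. The function $\tau$ has order $m_P$ on $\overline{C(F)}$ at $P$. So $dv$ has order $-m_Pd_2-1$, and by \eqref{scale} the function $\partial_uR_F$ has order $m_P(d_1-ND)+\kappa_P$. The canonical degree of $\overline{C(F)}$ is $D(D-3)$, hence
$$D(D-3)=\sum_P\big(m_P(ND-D-2)-1-\kappa_P\big)-2\big(c(F)+n(F)\big).$$
This is the second formula.
\end{proof}

We can now treat arbitrary coprime leading forms.

\begin{theo}\label{thLead}
Let $f_0,g_0$ be any coprime forms of degrees $d_1,d_2$, and let $J_0$ have $r$ distinct zeros in $\PP^1$. A general mapping $F$ with these leading forms is stable. Its critical curve is a sphere with $\frac{(D-1)(D-2)}2$ handles and $r$ punctures. Moreover $c(F)=\cc-D+r$ and
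$$n(F)=\frac12\Big[(N-2)D^2-\sum_Pm_P(k_P+\varepsilon_P-2)\Big]-c(F).$$
\end{theo}

\begin{proof}
Stability is Proposition \ref{stable}. Fix $P$ and write $m,k,\varepsilon$ for $m_P,k_P,\varepsilon_P$. The form $f_1$ is general of positive degree, so $\beta_p\ne0$ by \eqref{first}. Hence $\overline{C(F)}$ is smooth at $P$, which gives the topology of $C(F)$. Solving $\partial_z\varphi_p=0$ we get
$$\eta_{p,j}=f_0(p)+\alpha_p\tau+b_j\tau^{1+1/m}+\dots,$$
where the $b_j$ are all the $m$-th roots of a number $B_p$. If $m\ge2$, then $B_p$ is a nonzero multiple of $\beta_p^{m+1}$. If $m=1$, then $B_p=\gamma_p-\beta_p^2/4a_p$, and $f_2$ enters this expression only through the summand $f_2(p)$ of $\gamma_p$. In both cases $B_p\ne0$ for general $F$.

By \eqref{first}, the equality $\alpha_q=\alpha_p$ for general $F$ requires $f_1(q)=f_1(p)$ for every $f_1$. This means $q=\zeta p$ with $\zeta^{d_1-1}=1$. For such $\zeta$, the condition $F_0(\zeta p)=F_0(p)$ says that $\zeta^{d_2}=1$, and also that $\zeta=1$ if $f_0(p)\ne0$. So there are exactly $\varepsilon$ such points $q$. For them \eqref{sym} gives $\alpha_{\zeta p}=\alpha_p$ and $B_{\zeta p}=\zeta^{-1}B_p$.

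Thus $m\varepsilon-1$ of the differences $\eta_{p,1}-\eta_{q,j}$ have order $1+1/m$, and the other $k-m\varepsilon$ have order $1$. Therefore
$$\kappa_P-m+1=(m\varepsilon-1)(m+1)+m(k-m\varepsilon)-m+1=m(k+\varepsilon-2),$$
and Lemma \ref{count} applies.
\end{proof}

For example, for $F_0=(x^3,y^2)$ the triples $(m_P,k_P,\varepsilon_P)$ are $(2,4,2)$ and $(1,3,1)$. There are $7$ cusps and $6$ nodes, whereas $\cc=8$ and $\nn=10$.

Next we drop the assumption that the lower terms are general. Consider the conditions
\begin{itemize}
\item[(B)] if $p,q\ne0$ are critical points of $F_0$ and $F_0(p)=F_0(q)$, then $q=\zeta p$ with $\zeta^d=1$;
\item[(C)] $d=1$, or $d_2g_0f_1-d_1f_0g_1$ and $J_0$ have no common zero in $\PP^1$.
\end{itemize}

\begin{theo}\label{thU}
Let $F\in\Omega$ be stable. Then $c(F)=\cc$ if and only if {\rm(A)} holds, and in that case
$$n(F)=\nn-\frac12\sum_P(\kappa_P-d+1),$$
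where all summands are non-negative. The mapping $F$ has $\cc$ cusps and $\nn$ nodes if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{theo}

\begin{proof}
The first claim follows from Theorem \ref{thC}. Under (A) we have $F\in\Omega^*$ and all $m_P=1$. So $\overline{C(F)}$ is smooth, and Lemma \ref{count} gives the formula.

Now each $\eta_q=\eta_{q,1}=f_0(p)+\alpha_q\tau+\dots$ is a power series. Hence $\kappa_P\ge k_P-1$. The points $\zeta p$ with $\zeta^d=1$ show that $k_P\ge d$, and equality for all $P$ is (B). By \eqref{sym} we have $\eta_{\zeta p}(\tau)=\eta_p(\tau/\zeta)$ for these $\zeta$. So for $\zeta\ne1$ the difference $\eta_p-\eta_{\zeta p}$ has order one exactly when $\alpha_p\ne0$. By \eqref{first} this means $H(p)\ne0$. Thus $\kappa_P=d-1$ for all $P$ if and only if (B) and (C) hold.
\end{proof}

Let $U$ be the set of stable mappings satisfying (A), (B) and (C). By \cite{fjr} it contains a general member of $\Omega$. The three conditions together define an open constructible set, so Proposition \ref{stable} gives:

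\begin{co}
If $F$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}, then $F+L\in U$ for a general linear mapping $L$.
\end{co}

\section{Families of curves}\label{secF}

We begin with a version of the Zariski--van Kampen theorem for families (compare \cite{sh}). Give $u,v$ any positive integer weights, and let $s\cdot w$ be the corresponding action. Let $T$ be a smooth connected variety. Let $R_t(u,v)$ be polynomials of a fixed positive weighted degree depending regularly on $t\in T$. Assume there is a regular mapping $e:T\to\C^2$ such that the top part of $R_t$ does not vanish at $e(t)$. Put $E=\{(t,w):R_t(w)\ne0\}$, with fibres $E_t$.

\begin{lem}\label{zvk}
\begin{enumerate}
\item If $R_t$ is reduced, then $\pi_1(E_t)$ maps onto the kernel of $\pi_1(E)\to\pi_1(T)$.
\item If $R_t$ is reduced outside a subset of $T$ of codimension at least two, then $\pi_1(E_t)\to\pi_1(E)$ is injective for general $t$.
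\end{enumerate}
\end{lem}

\begin{proof}
Substitute $w=z+s\cdot e(t)$ with $z\in\C^2$, $s\in\C$. This multiplies $E$ and $E_t$ by $\C$, and makes $R_t$ monic in $s$ up to a unit. The projection $E\to T\times\C^2$ has a continuous section $\iota$, obtained by taking $s$ real and larger than the moduli of all roots.

Over the set where the roots are simple, $E$ is a bundle whose fibre is a punctured line $L$. The fundamental group of this bundle maps onto $\pi_1(E)$. So every element of $\pi_1(E)$ is the product of an element of $\pi_1(L)$ and an element of $\iota_*\pi_1(T\times\C^2)$. Hence $\pi_1(L)$ maps onto the kernel in (1). If $R_t$ is reduced we can take $L\subset E_t$, which proves (1). The case where $T$ is a point shows that $\pi_1(L)\to\pi_1(E_t)$ is then onto.

By \cite{ve}, $E$ is a bundle over a Zariski open dense set $T'\subset T$. Restricting $\iota$ to $z=0$ we get $\pi_1(E|_{T'})=\pi_1(E_t)\rtimes\iota_*\pi_1(T')$. The kernel of the mapping from this group to $\pi_1(E)$ is normally generated by the loops $\iota(\partial\Gamma)$, where $\Gamma$ is a small disc transversal to a divisor in $T\setminus T'$ at a general point.

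At the centre of $\Gamma$ the polynomial is reduced. So for a suitable $z$ the lines $L$ form a trivial bundle over $\Gamma\times\{z\}$. Moving $0$ to $z$, we see that $\iota(\partial\Gamma)$ commutes with $\pi_1(L)$, and hence with $\pi_1(E_t)$. The centralizer of $\pi_1(E_t)$ is normal, so all conjugates of these loops lie in $\iota_*\pi_1(T')$. Thus the kernel meets $\pi_1(E_t)$ trivially.
\end{proof}

\begin{re}\label{iso}
Consider a holomorphic family in $\Omega^*$ through a stable mapping $F$. Suppose the polynomials $R_G$ are monic in $u$ of a fixed degree, up to constants. Choose $\rho$ so that $R_F(\cdot,v)$ has simple roots for $|v|\ge\rho$. Unfoldings of folds, cusps and nodes are trivial. So by Thom's isotopy lemma the sets $M(G)\cap\{|v|\le\rho\}$ form a trivial bundle for $G$ near $F$. Such a set is a deformation retract of $M(G)$ whenever $R_G(\cdot,v)$ also has simple roots for $|v|\ge\rho$.
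\end{re}

The next lemma also follows from \cite{fj}.

\begin{lem}\label{open}
If $F\in U$, then $M(F)\simeq M(G)$ for all $G\in\Omega$ near $F$.
\end{lem}

\begin{proof}
We may assume that $g_0$ does not vanish at the zeros of $J_0$. For $d_1>d_2$ this follows from (B), and for $d_1=d_2$ we change coordinates in the target linearly. Then $R_G$ is monic of degree $d_2D$ in $u$, up to a constant.

For $v=\tau^{-d_2}$ its roots are $\tau^{-d_1}\eta_q(\tau)$, where $q$ runs over the solutions of $J_0=0$, $g_0=1$. By (B) and (C), each difference $\eta_q-\eta_{q'}$ is $1$ or $\tau$ times a holomorphic function of $(G,\tau)$ not vanishing at $(F,0)$. So one $\rho$ in Remark \ref{iso} serves for all $G$ near $F$.
\end{proof}

We identify $B_N$, with standard generators $\sigma_i$, with the fundamental group of the space of square-free monic polynomials of degree $N$. For a monic polynomial $p(y)$ of degree $N$, let $\Phi_p=(p(y)+xy,\,x)$. Then
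$$M(\Phi_p)=\{(u,v):p(y)+vy-u\text{ is square-free}\}.$$
Call $p$ \emph{good} if every $p(y)+vy-u$ has at least $N-2$ distinct roots. Then $\Phi_p$ is stable: a triple root gives a cusp, and two double roots $y_1\ne y_2$ give branches of slopes $y_1,y_2$.

\begin{lem}\label{braid}
Any $p$ becomes good after adding a general polynomial of degree less than $\min(6,N)$. If $p$ is good, then $\pi_1(M(\Phi_p))\to B_N$ is an isomorphism.
\end{lem}

\begin{proof}
A polynomial with at most $N-3$ distinct roots has a factor
$$(y-y_1)^4,\qquad (y-y_1)^3(y-y_2)^2\qquad\text{or}\qquad(y-y_1)^2(y-y_2)^2(y-y_3)^2.$$
Divisibility by a given such factor imposes $4$, $5$ or $6$ independent conditions on the added polynomial. So the bad set has codimension at least three, and a general translate of the plane $\{vy-u\}$ misses it.

For the weights $N,N-1$, the top part of the discriminant of $p+vy-u$ is $\alpha u^{N-1}+\beta v^N$. Here $\alpha,\beta\ne0$ do not depend on $p$. Hence all these discriminants are reduced. Apply Lemma \ref{zvk} to the space of all $p$. The space $E$ is $\C^2$ times the space of square-free polynomials, so the second claim holds for general $p$. By the form of the top part, $\rho$ in Remark \ref{iso} can be chosen locally uniformly in $p$. So the claim holds for every good $p$.
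\end{proof}

\section{The complement of the discriminant}\label{secM}

Up to Lemma \ref{cancel} we assume $d_2\ge2$ and $d_1\ge3$, so $N\ge6$. Let $\pi=\pi_1(M(F))$ for a general $F\in\Omega$.

\begin{lem}\label{codim}
The set of $F\in\Omega^*$ with $R_F$ not reduced has codimension at least two.
\end{lem}

\begin{proof}
Let $Y_1$ be the set of $G\in\Omega$ having a zero of corank one at which $dJ(G)=0$. These are five independent conditions on the $2$-jet at a point. So $Y_1$ has codimension at least three.

Let $Y_2$ be the set of $G=(f,g)$ having zeros $a\ne b$ at both of which $d(\lambda_1f+\lambda_2g)=0$, for some $\lambda\in\PP^1$. Two singular points impose six independent conditions on curves of degree at least three, and five on conics. So we have eight linear conditions and five parameters $(a,b,\lambda)$, unless $d_2=2$ and $\lambda=(0:1)$. In that case we have seven conditions and four parameters. Hence $Y_2$ has codimension at least three.

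If $R_F$ is not reduced, then by Remark \ref{red} we have $F-w\in Y_1\cup Y_2$ for a curve of values $w$. The set of all pairs $(F,w)$ with $F-w\in Y_1\cup Y_2$ has dimension at most $\dim\Omega-1$, and the claim follows.
\end{proof}

Put
$$T=\{(G,e)\in\Omega^*\times\C^2:R_{G_0}(e)\ne0\},\qquad W=\{(G,e)\in T:R_G(0)\ne0\}.$$
For the family $R_F$ over $T$, the substitution $G=F-w$ identifies $E$ with $W\times\C^2$. By Lemmas \ref{zvk} and \ref{codim},
\begin{equation}\label{ker}
\pi=\ker\big(\pi_1(W)\to\pi_1(T)\big).
\end{equation}

Let $\theta(y)=y^2$ if $d_2=2$, and $\theta(y)=y^{d_2}+y^2$ otherwise. For $0\le k\le5$ write $k=id_2+j$ with $0\le j<d_2$, and put $h_k=x^iy^j$. Then $i<d_1$ and $i+j\le d_1$. So the affine space
$$\cA=\Big\{G=\Big(x^{d_1}+\sum_{k=0}^5c_kh_k,\ \ \theta(y)-x-c_6\Big)\Big\}$$
lies in $\Omega^*$. The zeros of $G\in\cA$ correspond to the roots of the monic polynomial $p_G(y)$ of degree $N$ obtained by substituting $x=\theta(y)-c_6$. For fixed $c_6$, the polynomial $p_G$ runs over a translate of the space of polynomials of degree at most five. Let $\cA^*\subset\cA$ be the set where $p_G$ is square-free.

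We embed $\cA$ in $T$ by taking $e=(\rho,1)$, where $\rho$ is a sufficiently large continuous function of $G_0$. Then $\cA^*\subset W$.

\begin{lem}
We have $\pi_1(\cA^*)=B_N$, and the inclusion $\cA^*\subset W$ induces a surjection $\psi:B_N\to\pi$.
\end{lem}

\begin{proof}
By Lemma \ref{braid}, some $p=p_G$ is good. Lemma \ref{zvk}(1), applied to the family $M(\Phi_{p_G})$ over $\cA$, shows that $\pi_1(M(\Phi_p))\to\pi_1(\cA^*)$ is onto. Its composition with $\pi_1(\cA^*)\to B_N$ is bijective. This gives the first claim.

Since $\cA$ is contractible, the image of $\pi_1(\cA^*)$ lies in the kernel \eqref{ker}. Choose $G\in\cA$ such that $p_G$ has $N-1$ distinct critical values. Then $R_G$, which is monic of degree $N-1$ in $u$ up to a constant, is reduced. As $G-w\in\cA$ for all $w$, Lemma \ref{zvk}(1) gives surjectivity.
\end{proof}

\begin{lem}\label{rel}
We have $\psi([\sigma_2,\sigma_1^2\sigma_3^2])=1$.
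\end{lem}

\begin{proof}
Put $\eta=y+x/2$ if $d_2=3$, and $\eta=y$ otherwise. Let $V\cong\C^4$ be the family
$$Q=(x^2+s_1\eta+s_0,\ \ \eta^2-tx-s_2),$$
and let $V^*$ be the subset where the four zeros are simple. We first find the relation in $V^*$ and then carry it to $W$.

For $t\ne0$ the zeros correspond to the roots of $(\eta^2-s_2)^2+t^2(s_1\eta+s_0)$. So $\pi_1(V^*\cap\{t\ne0\})=\Z\times B_4$, where $B_4$ is the group of the slice $t=1$. For $(s_0,s_1,s_2)=(-1,0,1)$ the roots are $\pm\sqrt{1\pm t}$. Hence the loop $|t|=\frac12$ has class $(1,\sigma_1^2\sigma_3^2)$ and bounds a disc in $V^*$. Therefore a loop $\ell$ in the slice $t=1$ representing $[\sigma_2,\sigma_1^2\sigma_3^2]$ is contractible in $V^*$.

By rescaling the roots we shrink $\ell$ towards $Q_*=(x^2,\eta^2-x)$. Let $K\subset V$ be a compact set containing $Q_*$, all the shrunken loops, and a contraction of $\ell$.

Consider $2\times2$ matrices $A$ whose $i$-th row consists of polynomials of degree at most $d_i-2$. Call $(A,Q)$ \emph{admissible} if $AQ\in\Omega^*$, $\det A\ne0$ at the zeros of $Q$, and all other zeros of $AQ$ are simple. This condition is Zariski open. For admissible pairs, $R_{AQ}(0)\ne0$ if and only if $Q\in V^*$. The leading forms of $AQ$ depend only on $A$. We need two particular matrices.

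The curves of degree $d_i$ in the ideal $(x^2,\eta^2)$ have the origin as their only base point in $\PP^2$. So by Bertini's theorem $(A,(x^2,\eta^2))$ is admissible for general $A$. As $\tau\to0$, the mappings $\tau^2Q(x/\tau,y/\tau)$ tend to $(x^2,\eta^2)$ uniformly for $Q\in K$. Hence for small $\tau$ the matrix $A'=A(\tau x,\tau y)$ is admissible with every $Q\in K$.

Next choose $G_*\in\cA$ with $c_6=0$ and $p_{G_*}=\theta^{d_1}+cy^4$, where $c$ is general. Its zeros other than the origin are simple. At the origin its ideal is $(\theta(y)-x,y^4)=(x^2,\eta^2-x)$. By Noether's $AF+BG$ theorem, $G_*=A_*Q_*$ with $A_*$ of the required degrees. Both pairs generate the local ideal minimally, so $\det A_*(0)\ne0$. Thus $(A_*,Q_*)$ is admissible.

The pairs $(A,e)$ such that $(A,Q_*)$ is admissible and $(AQ_*,e)\in T$ form a Zariski open subset of an affine space. In this set, join $(A_*,e(G_*))$ by a path to a pair $(A',e')$. If $\ell$ is shrunk enough, all pairs $(A,Q)$ with $A$ on the path and $Q\in\ell$ are admissible. So the loop $A_*\ell$ is homotopic in $W$ to $A'\ell$, which is contractible.

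It remains to identify $A_*\ell$. To $G$ near $G_*$ assign the quartic whose roots are the $y$-coordinates of the four zeros of $G$ near the origin. Since $y$ generates the local algebra of $G_*$, we have $R_G(0)\ne0$ exactly when this quartic is square-free. The assignment is a submersion already on $\cA$. So the small loop $A_*\ell$ is homotopic to a small loop in $\cA^*$ with the same quartics. Every $y+sx$ also generates the local algebra, so replacing $y$ by $\eta$ does not change the braid. Hence the class of this loop in $B_N$ is conjugate to $[\sigma_2,\sigma_1^2\sigma_3^2]$.
\end{proof}

Put $\omega=\sigma_1\sigma_3$. Moishezon's group $\widetilde B_N$ is the quotient of $B_N$ by the relation $[\sigma_2,\omega^{-1}\sigma_2\omega]=1$. Let $\widetilde P_N$ be the kernel of $\widetilde B_N\to S_N$. We use the following result (\cite{mo2}, see \cite[Lemma 3.1]{adky}).

\begin{theo}[Moishezon]\label{moi}
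The commutator subgroup of $\widetilde P_N$ has order two, is central in $\widetilde B_N$, and is generated by $[\sigma_1^2,\sigma_2^2]$. The abelianization of $\widetilde P_N$ is $\Z^N$.
\end{theo}

\begin{lem}\label{group}
The homomorphism $\psi$ induces an isomorphism $\widetilde B_N\to\pi$.
\end{lem}

\begin{proof}
In $B_N$ we have $\sigma_2\omega\sigma_2\omega=\omega\sigma_2\omega\sigma_2$. If $\omega^2$ commutes with $\sigma_2$, dividing by $\omega^2$ gives the defining relation of $\widetilde B_N$. So $\psi$ factors through $\widetilde B_N$ by Lemma \ref{rel}. Loops in $W$ permute the zeros of $G$, so the kernel lies in $\widetilde P_N$.

To a loop in $W$ fixing all zeros assign the vector $\nu\in\Z^N$ of winding numbers of $J(G)$ at these zeros (compare \cite[\S5]{adky}). On $\cA$ the values of the Jacobian are $\pm\prod_{j\ne i}(y_i-y_j)$. So a full twist of the strands $i,j$ is sent to the sum of the $i$-th and $j$-th basis vectors. These sums span a lattice of rank $N$. By Theorem \ref{moi} it remains to show that $\psi(\sigma_1^2)$ and $\psi(\sigma_2^2)$ do not commute.

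The rank $N$ bundle $F_*\mathcal O$ carries the residue pairing
$$\langle h,h'\rangle_w=\sum_{F(a)=w}h(a)h'(a)/J(a).$$
By local duality it extends to a nondegenerate form over all of $\C^2$ (see \cite[Ch.~5]{gh}). Since $\C^2$ is contractible, there is a continuous orthonormal frame $s_1,\dots,s_N$. On the universal cover of $M(F)$, order the points $a_i$ of the fibre and choose the roots $\sqrt{J(a_i)}$. After a change of sign, the matrix $\big(s_j(a_i)/\sqrt{J(a_i)}\big)$ defines a mapping to $SO(N,\C)$. This mapping lifts to $Spin(N,\C)$.

A deck transformation fixing all $a_i$ multiplies the matrix on the left by $\mathrm{diag}((-1)^{\nu_i})$. So it multiplies the lift by a preimage of this diagonal matrix. For $\psi(\sigma_1^2)$ and $\psi(\sigma_2^2)$ these preimages are $\pm e_1e_2$ and $\pm e_2e_3$ in the Clifford algebra. They anticommute, so the two deck transformations do not commute.
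\end{proof}

We write $X\vee mS^2$ for the wedge of $X$ with $m$ spheres.

\begin{lem}\label{cancel}
Let $X$ and $K$ be finite connected $2$-complexes with fundamental group $\pi=\widetilde B_N$. If $m=\chi(X)-\chi(K)\ge N+2$, then $X\simeq K\vee mS^2$.
\end{lem}

\begin{proof}
By Theorem \ref{moi}, the fourth powers in $\widetilde P_N$ form a normal subgroup $A\cong\Z^N$ of finite index in $\pi$. Put $\Lambda=\Z[\pi]$. Then $H^3(\pi;\Lambda)=H^3(A;\Z[A])=0$, because $N\ne3$. Also $\Lambda$ is a finite module over the central Noetherian ring $\Z[A]^\pi$, of Krull dimension $N+1$. Since $m\ge N+2$, Bass's stable range theorem \cite[Theorem 11.1]{ba} gives the following property:
\begin{itemize}
\item[$(*)$] if $\sum_{i=0}^ma_i\Lambda=\Lambda$, then $\sum_{i=1}^m(a_i+a_0t_i)\Lambda=\Lambda$ for some $t_i\in\Lambda$.
\end{itemize}

Put $Y=K\vee mS^2$. Tietze transformations give $X\vee jS^2\simeq Y\vee jS^2$ for some $j$. We cancel one sphere at a time, absorbing the others into $X$ and $K$. So let $j=1$. Identify the fundamental groups by the given equivalence. We obtain an isomorphism of left modules
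$$\Theta:\pi_2(X)\oplus\Lambda\to\pi_2(K)\oplus\Lambda^m\oplus\Lambda$$
preserving the $k$-invariants, which lie in $H^3(\pi;\pi_2)$.

Let $\Theta(0,1)=(l,a_1,\dots,a_m,a)$. Some linear functional equals $1$ on this element, say $\lambda(l,a)+\sum a_ib_i=1$. Apply $(*)$ with $a_0=\lambda(l,a)$, and compose $\Theta$ with three automorphisms of the target:
\begin{enumerate}
\item Add $\lambda(\cdot,\cdot)t_i$ to the $i$-th coordinate of $\Lambda^m$, for all $i$. Now $\sum_{i=1}^ma_i\Lambda=\Lambda$.
\item Add a suitable functional on $\Lambda^m$ to the last coordinate. Now $a=1$.
\item Subtract the last coordinate times $(l,a_1,\dots,a_m,0)$.
\end{enumerate}
Each of them differs from the identity by a mapping that factors through $\Lambda$. So each acts trivially on $H^3$.

Now $\Theta(0,1)=(0,0,1)$. Passing to the quotients by the last summands gives an isomorphism $\pi_2(X)\to\pi_2(Y)$ preserving the $k$-invariants. A $2$-complex is determined up to homotopy by $\pi_1$, the module $\pi_2$ and the $k$-invariant \cite{mw}. Hence $X\simeq Y$.
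\end{proof}

We return to arbitrary degrees with $N\ge3$. Let $K_N$ be the $2$-complex of Artin's presentation (see \cite[\S6.1]{cm})
$$B_N=\big\langle\sigma,a\ \big|\ a^N=(a\sigma)^{N-1},\ \ [\sigma,a^j\sigma a^{-j}]=1\ \ (2\le j\le N/2)\big\rangle,$$
where $\sigma_i=a^{i-1}\sigma a^{1-i}$. Let $\widetilde K_N$ be obtained by adding the relator $[\sigma_2,\omega^{-1}\sigma_2\omega]$. Then $\chi(K_N)=\lfloor N/2\rfloor-1$ and $\chi(\widetilde K_N)=\lfloor N/2\rfloor$.

\begin{theo}\label{thH}
Let $F$ be a stable mapping satisfying {\rm(A)}, {\rm(B)} and {\rm(C)}, for instance a general member of $\Omega$. Put $m=\nn+(D-1)^2-\lfloor N/2\rfloor$.
\begin{enumerate}
\item If $d_2\ge2$ and $d_1\ge3$, then $\C^2\setminus\Delta(F)\simeq\widetilde K_N\vee mS^2$.
\item If $d_2=1$, then $\C^2\setminus\Delta(F)\simeq K_N\vee(m+1)S^2$.
\item If $d_1=d_2=2$, then $\C^2\setminus\Delta(F)$ is isomorphic to the space of square-free cubics $z^3-uz^2+vz-1$. It is a $K(\pi,1)$ for the affine braid group of type $\widetilde A_2$.
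\end{enumerate}
\end{theo}

\begin{proof}
We have $\chi(M(F))=1-\chi(C(F))+\nn=(D-1)^2+\nn$. The curves $\Delta(G)$ form a topologically trivial family locally over a Zariski open dense subset of $\Omega$. So by Lemma \ref{open} the homotopy type of $M(F)$ is the same for all $F\in U$.

(1) The smooth affine surface $M(F)$ has the homotopy type of a finite $2$-complex. By Lemmas \ref{group} and \ref{cancel} it suffices to check $m\ge N+2$. For $(d_1,d_2)=(3,2)$ we have $m=11$. Otherwise $N\ge8$, $D\ge4$, $D^2\ge N$ and $d\le D$. Hence
$$2\nn=(N-4)(D^2-2)-(d-5)D-6\ge(N-5)(D^2-2)\ge3(N-2),$$
and $m\ge N+6$.

(2) Take a good polynomial $p$ and a mapping $F=(f,x)\in U$ close to $\Phi_p$. By Remark \ref{iso}, the set $M'=M(F)\cap\{|v|\le\rho\}$ is homotopy equivalent to $M(\Phi_p)$, compatibly with the homomorphisms to $B_N$.

The curves $\Delta(F)$ and $\Delta(\Phi_p)$ have degree $N-1$ over the $v$-axis, and no line $v=\mathrm{const}$ is tangent to a branch of them. So, as the disc in the $v$-axis grows, the complement is built from $N-1$ circles by attaching one $2$-cell for each cusp and each node \cite{li}.

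The mapping $\Phi_p$ has $N-2$ cusps. The discriminant of $R_{\Phi_p}$ with respect to $u$ has degree $N(N-2)$, which equals $3c(\Phi_p)+2n(\Phi_p)$. Hence $c(\Phi_p)+n(\Phi_p)=\binom{N-1}2$, whereas $\cc+\nn=(N-1)\binom{N-1}2$. Thus $M(F)$ arises from $M'$ by attaching $s=(N-2)\binom{N-1}2$ cells. By Lemma \ref{braid} the composition $\pi_1(M')\to\pi_1(M(F))\to B_N$ is injective. So the attaching loops are contractible in $M'$, and $M(F)\simeq M(\Phi_p)\vee sS^2$.

If $N=3$, then $M(\Phi_p)$ is the complement of a cuspidal cubic, which is homotopy equivalent to $K_3$. Let $N\ge4$. Take the presentation complex of $M(\Phi_p)$ with $N-1$ generators, and adjoin the generators $\sigma,a$ together with their defining words. This does not change the homotopy type. Now add the $\lfloor N/2\rfloor$ relators of $K_N$ and $N-1$ relators expressing the old generators by $\sigma,a$. This wedges on $N-1+\lfloor N/2\rfloor\le s$ spheres. Read the other way, the resulting complex is $K_N$ wedged with spheres. So $M(F)$ is also of this form, and the Euler characteristic gives the number of spheres.

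(3) By (A) and (C), affine changes of coordinates bring $F$ to the form $(x^2+2y,\,y^2+2x)$. Its discriminant is parametrized by $(x^2+2/x,\ 2x+1/x^2)$. These are the pairs $(u,v)$ for which the cubic has the roots $x^2,1/x,1/x$. So $M(F)$ is the space of regular orbits of the affine Weyl group $\widetilde A_2$. It is a fibre of the bundle that sends a three-element subset of $\C^*$ to its product. The total space and the base of this bundle are aspherical, hence so is $M(F)$.
\end{proof}

\end{document}
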